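# The limiting distribution of the equitable chromatic number of dense random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $p<1-e^{-2}$ and all large $n$, we determine the fluctuations of the equitable chromatic number of $G(n,p)$ and of $G(n,\lfloor p\binom n2\rfloor)$. It is either concentrated on two values or is a rounded Gaussian of explicit width. Two-point concentration holds for all $n$ if and only if $p\le 1-1/e$. We also prove Heckel's conjecture that the equitable chromatic threshold equals the equitable chromatic number with high probability, for all $n$ rather than along her subsequence.

## 1. Introduction

A proper colouring is *equitable* if its class sizes differ by at most one. Let $\chi_=(G)$ be the least $k$ for which $G$ has an equitable $k$-colouring. Let $\chi_=^*(G)$ be the least $k$ such that $G$ has an equitable $k'$-colouring for every $k'\ge k$. Fix $p\in(0,1)$ and put
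$$L=\ln n,\quad N=\tbinom n2,\quad m=\lfloor pN\rfloor,\quad \beta=-\ln(1-p),\quad \gamma=\frac2\beta\ln\frac{\beta n}{2L}.$$
We write $\{\gamma\}$ for the fractional part of $\gamma$, and "whp" for "with probability tending to 1".

### Previous results

- Krivelevich and Patkós [3] proved that whp $\chi_=\sim\chi$ and $\chi_=^*\le(2+o(1))\chi$ in $G(n,p)$, for constant $p\le0.99$ among other ranges.
- For $p<1-e^{-2}$, Heckel [1] found an exponentially growing sequence $n_j$ along which $\chi_=(G(n,m))=n_j/j$ whp. She asked for a concentration result valid for all $n$, and conjectured that $\chi_=^*=\chi_=$ whp along her sequence.
- For $p<1-1/e$, Heckel and Panagiotou [2, Theorem 1.3] proved two-point concentration of $\chi_=(G(n,m))$ for all $n$.

For the ordinary chromatic number at constant density, non-concentration is known along subsequences [5, 6]. The Zigzag Conjecture [6] predicts that its fluctuations come from the numbers of large independent sets. Yan [7] proved a central limit theorem of this kind when $1-p$ is polynomially small.

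### New results

Colourings are counted as unordered partitions. Let $E_k$ be the expected number of equitable $k$-colourings of $G(n,m)$. Let $I_u(G)$ count the independent $u$-sets of $G$, and put $\mu_u=\binom nu(1-p)^{\binom u2}$.

An equitable $k$-colouring has largest class size $a(k)=\lceil n/k\rceil$, and it has $r(k)=n-(a(k)-1)k$ classes of that size. Set $\sigma_k=r(k)/\sqrt{\mu_{a(k)}}$. Let $k_*=\min\{k:E_k\ge1\}$, and write $a_*,r_*,\sigma_*$ for the values at $k_*$. Put
$$\mu_*=\mu_{a_*},\qquad \Delta=\frac{r_*}{k_*},\qquad d_n=\frac{\sigma_*}{a_*\ln(1+r_*)},\qquad Z_n=\frac{I_{a_*}(G)-\mu_*}{\sqrt{\mu_*}}.$$
We will see that
$$\frac n{k_*}=a_*-1+\Delta=\gamma+o(1),\qquad \sigma_*=\Theta\big(\Delta\,k_*^{\,1-1/\beta-\Delta/2}\big).\tag{1}$$
Finally, let $\omega=\sqrt{\ln L}$ and $k_\pm=\min\{k:E_k\ge n^{\pm2\omega}\}$.

The function $\phi(x)=-\ln(1-x)/x$, with $\phi(0)=1$, increases to infinity on $[0,1)$. We work under the following hypothesis.

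**(H)** Either $p<1-e^{-2}$ and $n\to\infty$ along any sequence; or $p\ge1-e^{-2}$ and $\{\gamma\}$ stays in a compact subset of $(x_0,1)$, where $\phi(x_0)=\beta/2$.

**Theorem 1.** *Assume (H), and let $G$ be $G(n,p)$ or $G(n,m)$.*

*(a) Whp $\chi_=^*(G)=\chi_=(G)$.*

*(b) If $d_n\to0$, then whp $\chi_=(G)$ takes one of two consecutive deterministic values. If moreover $\sigma_*^2=O(L)$, then whp $k_-\le\chi_=(G)\le k_+\le k_-+1$.*

*(c) If $\liminf d_n>0$, then $Z_n\to\mathcal N(0,1)$ in distribution, and there are deterministic reals $\kappa_n=k_*+O(\sigma_*^2/L^2)$ such that*
$$\chi_=(G)=\big\lceil \kappa_n-d_n\,(Z_n+o_P(1))\big\rceil .$$

Every sequence satisfying (H) has a subsequence covered by (b) or (c).

**Corollary 2.** *The following hold in both models.*

*(i) For fixed $p\in(0,1)$, $\chi_=$ is two-point concentrated along the full sequence of integers if and only if $p\le1-1/e$.*

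*(ii) Assume (H) and $\{\gamma\}\to x$, where $0<x<\min(1,2-2/\beta)$. Then $(\chi_=-\kappa_n)/d_n\to\mathcal N(0,1)$, and $d_n=n^{1-1/\beta-x/2+o(1)}$.*

*(iii) Let $p<1-e^{-2}$. After deleting a set of density zero from $\{n:\{\gamma\}>2-2/\beta\}$, we have $\chi_==\chi_=^*=k_*$ whp along the remaining integers. These have positive lower density, and density one if $p\le1-1/e$.*

Part (a) of the theorem contains Heckel's conjecture. Corollary 2(iii) extends her one-point concentration from an exponentially sparse sequence to a set of positive lower density. We do not treat the remaining values of $\{\gamma\}$ when $p\ge1-e^{-2}$, and we locate $\kappa_n$ only to the stated accuracy.

**Method.** We use only a crude overlap estimate, organised as in [2, 4]. Harris's inequality transfers it from the planted model to the random graph. An exchange argument then shows that no independent set is used much more often than average as a colour class. This lets us follow the number of colourings almost until it vanishes.

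The exchange idea and the martingale in Section 5 come from Johansson, Kahn and Vu [8]. We replace their entropy argument by the overlap estimate and Talagrand's inequality, used as in Talagrand's lower bounds for spin-glass partition functions. The Efron–Stein inequality is applied after subtracting a subgraph count, as is also done in [7].

## 2. Preliminaries

### Standard inequalities

We use the following facts about binomial random graphs and product spaces [9, 10].

- **Harris.** An increasing and a decreasing function of independent bits have nonpositive covariance.
- **Janson.** Let $I$ count the independent members of a family of vertex sets. Let $\Gamma$ be the expected number of ordered pairs of independent members, possibly equal, that share at least two vertices. Then $\mathbb P(I\le\mathbb EI-t)\le e^{-t^2/(2\Gamma)}$.
- **Stein–Chen.** The total variation distance from $I_u$ to $\mathrm{Po}(\mu_u)$ is at most $\operatorname{Var}(I_u)/\mu_u-1+2(1-p)^{\binom u2}$.
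- **Talagrand.** Suppose that for each $H\in\mathcal A$ there is a nonnegative unit vector $\alpha$ with $\sum_{i:H_i\ne H'_i}\alpha_i\ge t$ for all $H'\in\mathcal B$. Then $\mathbb P(\mathcal A)\mathbb P(\mathcal B)\le e^{-t^2/4}$.
- **Efron–Stein.** $\operatorname{Var}F(G)\le\mathbb E\sum_{e\notin G}(F(G)-F(G+e))^2$.

### Notation and constants

Give the pairs of vertices independent $\mathrm{Exp}(1)$ arrival times, and let $G_s$ be the graph at time $s$. Then $G_\beta$ is $G(n,p)$, and the first $m$ arrivals form $G(n,m)$. Put $\beta_1=\beta+n^{-1/2}$, and call $s$ *near* $\beta$ if $|s-\beta|\le n^{-1/2}$.

When working at time $s$, we write $\mu_u=\mu_u(s)=\binom nue^{-s\binom u2}$. The quantities $\sigma_k$ and $\mu_*$ always refer to time $\beta$. For $s$ near $\beta$ and $u=\gamma+O(1)$, Stirling's formula gives
$$\mu_u=n^{2/\beta+\gamma+1-u+o(1)}.\tag{2}$$

By (H), there is $\theta>0$ such that, for every sufficiently small constant $\eta>0$, the number $x=\{\gamma+2\eta\}$ satisfies
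$$\frac{\beta}{2\phi(x)}\le1-\theta.\tag{3}$$
Lemma 5 uses a small constant $\delta$ depending only on $p$. Fix such an $\eta$ with $\eta<\min\{1/2,\theta\delta/(4\beta)\}$, and put $\bar a=\lfloor\gamma+2\eta\rfloor+1$.

Since $\phi(x)\le1/(1-x)$, (3) gives $2/\beta+x\ge1+2\theta/\beta$. By (2) and log-concavity of $\mu_u$ in $u$, there is a constant $c_0\in(0,1/2)$ such that, for $s\le\beta_1$,
$$\mu_{\bar a}\ge n^{1+2c_0},\qquad \mu_u\ge n^{2+2c_0}\quad(3\le u<\bar a).\tag{4}$$
Choose $0<c\le c_0/30$ small enough for Lemma 5, and set
$$\xi=n^{-c_0/4},\qquad \varepsilon=n^{-c/5},\qquad T=n^{1-3c},\qquad K=e^{L^5}.$$

Call $k$ *admissible* if $L/(2\beta)\le n/k\le\gamma+\eta$. Let $\mathcal W=\{k:|n/k-\gamma|\le\eta\}$. For $k\in\mathcal W$, (4) gives $\sigma_k=(n-(\bar a-1)k)_+/\sqrt{\mu_{\bar a}}+O(n^{-c_0})$. Hence
$$\sigma_k\le n^{1/2-c_0},\qquad |\sigma_k-\sigma_{k'}|\le n^{-1/2}|k-k'|+o(1)\qquad(k,k'\in\mathcal W).\tag{5}$$

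A *profile* $\mathbf k=(k_u)$ prescribes $k_u$ classes of size $u$. Write $n'=|\mathbf k|=\sum uk_u$ and $f=\sum k_u\binom u2$. The profile $\mathbf k-u$ has one class of size $u$ fewer. A profile is *admissible* if it arises from the equitable profile of an admissible $k$ by deleting at most $2a(k)$ classes.

Let $X_{\mathbf k}(H)$ count the colourings with profile $\mathbf k$ of a graph $H$ on $n'$ vertices. Its mean at time $s$ is
$$\bar X_{\mathbf k}(s)=\frac{n'!\,e^{-sf}}{\prod_u u!^{k_u}k_u!}=\frac{n'!}{n'^{\,n'}}\prod_u\frac{\hat\mu_u^{k_u}}{k_u!},\qquad \hat\mu_u=\frac{n'^{\,u}e^{-s\binom u2}}{u!}.\tag{6}$$
For admissible profiles, $\hat\mu_u\sim\mu_u$. We write $X_k,\bar X_k,f_k$ for the equitable profile on $n$ vertices.

### The first moment

The number of equitable partitions is at most $k^n/k!$, and $f_k\ge n(n/k-1)/2$. Therefore
$$\ln\bar X_k(s)\le(n-k)\Big(\ln k-\frac{sn}{2k}\Big)+k.\tag{7}$$
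By Stirling's formula, equality holds up to $o(n)$ when $n/k=\Theta(L)$. The bracket increases with $k$. It equals $\frac\beta2(\gamma-n/k)+o(1)$ when $s$ is near $\beta$ and $n/k=\gamma+O(1)$.

In $G(n,m)$, a given partition is proper with probability $(N-m)_f/(N)_f$, where $(y)_j$ denotes a falling factorial. Thus $E_k=O(\bar X_k(\beta))$ for all $k$, and
$$\ln E_k=\ln\bar X_k(\beta)-\frac{(e^\beta-1)f_k^2}{2N}+O(L^3/n)\qquad(k\in\mathcal W).\tag{8}$$
In particular, $n/k_*$ and $n/k_\pm$ equal $\gamma+o(1)$.

Put $\lambda_k=\ln(E_{k+1}/E_k)$. The lower bound in the next lemma is due to Heckel [1].

**Lemma 3.** *Let $k,k+1\in\mathcal W$, $a=a(k)$ and $r=r(k)$. Then $\Omega(L\ln L)\le\lambda_k\le O(L^2)$. If $r\ge\sqrt n$ and $k-r=\Omega(k)$, then $\lambda_k=a\ln r+O(L)$. For $s$ near $\beta$, we have $\ln(\bar X_{k+1}/\bar X_k)=\lambda_k+O(n^{-1/3})$.*

*Proof.* If $r\ge a$, passing to $k+1$ replaces $a-1$ classes of size $a$ by $a$ classes of size $a-1$. If $r<a$, the new profile has $a-1-r$ classes of size $a-2$, and its other classes have size $a-1$. In both cases, deleting at most $a$ classes from each profile gives a common profile. Hence $f_{k+1}-f_k=O(L^3)$, and (8) proves the last assertion.

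For the relevant sizes, $\hat\mu_{u-1}/\hat\mu_u=\Theta(k)$ and $\ln\hat\mu_u=O(L)$. So (6) gives
$$\lambda_k=a\ln k+\ln Q+O(L),\qquad Q=\binom{k+1}{r(k+1)}\Big/\binom kr .$$
If $r\ge a$, then $Q=(k+1)(r)_{a-1}/(k-r+a)_a$. If $r<a$, then $Q=\binom{k+1}{a-1-r}/\binom kr$. In both cases $(a-1)!/k^{a-1}\le Q\le n^a$. The remaining assertions follow. ∎

In particular, $\ln\bar X_{k_*}(\beta)=O(L^2)$. On the other hand, (6) gives
$$\ln\bar X_{k_*}(\beta)=-n+k_*\ln\mu_*-r_*\ln k_*+O(k_*).$$
Since $n/k_*=(2/\beta)\ln k_*+o(1)$, we get $\mu_*=\Theta(k_*^{2/\beta+\Delta})$. This proves (1).

### Independent sets

Let $I_u(e)$ count the independent $u$-sets containing the pair $e$. Let $\mu_u^2g_i$ be the expected number of ordered pairs of independent $u$-sets meeting in exactly $i$ vertices.

**Lemma 4.** *Let $L/(3\beta)\le u\le\bar a$ and $0\le s\le\beta_1$. Then*

*(i) $g_u=1/\mu_u$, $\;g_2=O(L^4/n^2)$, and $\sum_{3\le i<u}g_i\le n^{-2-c_0}$;*

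*(ii) $\sum_e\mathbb P\big(I_u(e)>\xi\mu_u/n\big)\le n^{-c_0/3}$.*

*Proof.* (i) The value of $g_u$ is immediate. Each $g_i$ increases with $s$, so take $s=\beta_1$. A union bound gives
$$g_i\le\tbinom ui^2/\mu_i\le(u^2e^{si/2}/n)^i.$$
This bounds $g_2$, and gives $g_i\le n^{-3+o(1)}$ for $3\le i\le0.9\gamma$. For $i>0.9\gamma$ we have $\mu_i/\mu_{i+1}\ge n^{0.7}$. Thus $g_i\le u^2/\mu_{\bar a-1}$ for $0.9\gamma<i<u$, and (4) applies.

(ii) Write $I=I_u(e)$. Among the sets it counts, let $S_e$ count the ordered triples meeting pairwise exactly in $e$. Let $Q_e$ count the ordered pairs of distinct sets sharing a further vertex. Then $I^3\le S_e+3I(Q_e+I)$. So $I>M\ge12$ implies $S_e\ge M^3/4$ or $Q_e\ge M^2/6$.

Independence conditional on $e\notin G_s$ gives $\sum_e\mathbb ES_e\le\mu_u^3n^{-4+o(1)}$. Part (i) gives $\sum_e\mathbb EQ_e\le u^2\mu_u^2n^{-2-c_0}$. With $M=\xi\mu_u/n$, Markov's inequality bounds the required sum by $n^{-1+3c_0/4+o(1)}+n^{-c_0/2+o(1)}$. ∎

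Write $\Gamma_u=\mu_u^2\sum_{i\ge2}g_i$ for the parameter in Janson's inequality. Part (i) yields
$$\operatorname{Var}I_u\le\Gamma_u\le\mu_u+O(\mu_u^2L^4/n^2)\le\mu_u^2n^{-1-c_0},\tag{9}$$
$$\sum_e\mathbb E\big[I_u(e)(I_u(e)-1)\big]=O(\mu_u^2L^4/n^2).\tag{10}$$

## 3. Overlaps

For partitions $\pi,\pi'$, let $R=R(\pi,\pi')$ count the pairs of vertices that lie within a class in both.

**Lemma 5.** *There is a constant $C$ with the following property. Let $\mathbf k$ be admissible, let $0\le s\le\beta_1$, and fix a partition $\pi$ with profile $\mathbf k$. Summing over partitions $\pi'$ with the same profile,*
$$\sum_{\pi':\,R\ge n^{1-c}}e^{-s(f-R)}\le n^C+\bar X_{\mathbf k}(s)\,e^{-n^{1-2c}}.\tag{11}$$

*Proof.* Let $\mathbf k$ have $k$ classes, with sizes in $\{a-1,a\}$, where $L/(2\beta)\le a\le\bar a$. Put $y=\ln k-sa/2$. Admissibility gives $y\ge-\beta-o(1)$. We prove (11), with its last term halved, in two cases:

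- **Case A:** $s\le\beta_1$ and $y<1$.
- **Case B:** $y=1$, with no other restriction on $s$.

In Case B, Stirling's formula gives
$$\hat\mu_u/k\ge e^{(2-o(1))u}\qquad(u=a-1,a),\tag{12}$$
so $\bar X_{\mathbf k}\ge e^{n/2}$ by (6). The term $n^C$ can then be absorbed into the last term. The left side of (11) divided by $\bar X_{\mathbf k}(s)$ increases with $s$. Hence the case $y>1$ follows by increasing $s$ until $y=1$.

In both cases $e^{sa/2}=\Theta(k)$ and $s=\Theta(1)$. For any constant $C_1$,
$$\sum_{2\le i\le0.9a}(C_1ae^{si/2}/k)^i=O(a^2/k^2).\tag{13}$$
Indeed, the terms with $i\le40$ are $O((a/k)^i)$, and the others are at most $k^{-0.09i}$.

Give a set $B$ the weight $w(B)=e^{-sb}$, where $b$ counts its pairs that do not lie within a class of $\pi$. Then $e^{-s(f-R)}=\prod_{B\in\pi'}w(B)$.

Call a set $B$ of size $a-1$ or $a$ *anchored* if more than $0.9a$ of its vertices lie in one class of $\pi$, its *anchor*. Its other vertices are *foreign*. Disjoint anchored sets have distinct anchors. With $i$ foreign vertices, $w(B)\le w_i:=e^{-si(a-1-i)}$. Since $w_1=O(k^{-2})$ and $w_i\le n^{-1.7i}$ for $i<0.1a$,
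$$\sum_{1\le i<0.1a}(2n)^iw_i=O(a/k),\qquad \sum_{0\le i<0.1a}(an)^iw_i\le2.\tag{14}$$

**Partitions with $j\le\delta k$ unanchored classes.** Let $U$ be the union of these classes. Let $U_0$ be the union of the $j$ classes of $\pi$ that are not anchors. Then $\big||U|-|U_0|\big|\le j$, and every vertex of $U_0\setminus U$ is foreign.

For $P\in\pi$, let $F_P$ be the set of foreign vertices in the class anchored at $P$, and put $F_P=\emptyset$ if there is no such class. The partition $\pi'$ is determined by $U_0$, $U$, the sets $F_P$, and its restriction to $U$.

There are at most $k^j2^{aj}$ choices for $U_0$ and $U_0\cap U$. Given these, put $h=|U_0\setminus U|$. There are at most $(2j+1)n^j\binom{n'}h$ choices for $U\setminus U_0$.

Now allow $(F_P)$ to be any system of vertex sets of sizes below $0.1a$, with weight $\prod_P w_{|F_P|}$. The total weight of the systems covering a given $h$-set does not depend on that set. A system covers at most $\prod_P2^{|F_P|}$ such sets. By (14), this total weight is therefore at most
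$$\binom{n'}h^{-1}(1+O(a/k))^k=\binom{n'}h^{-1}e^{O(a)}.$$

Finally, put $z=1/(\delta k)$. The total weight of the unanchored $u$-subsets of $U$ is at most
$$e^{-s\binom u2}z^{-u}\prod_{P\in\pi}\Big(1+|P\cap U|z+\sum_{2\le i\le0.9a}(az)^ie^{s\binom i2}\Big)\le e^{-s\binom u2}(\delta k)^ue^{a+o(1)},$$
by (13). Summed over $u=a-1,a$, this is at most $(C_2\delta)^{a-1}$, where $C_2$ depends only on $p$. The partitions of $U$ contribute at most the $j$th power of this bound.

Choose $\delta$ so that $2^a(C_2\delta)^{a-1}\le n^{-3}$. The partitions under consideration then have total weight at most
$$e^{O(a)}\sum_{j\ge0}(2j+1)n^{-j}\le n^C.$$

**Partitions with more than $\delta k$ unanchored classes.** We bound their total weight with an extra factor $e^{R/a^2}$. This at most doubles the weight of each anchored class. By (14), the anchored sets of either size then have total weight at most $2k\sum_ia^{i+1}n^iw_i=O(n)$.

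Fix the anchored classes of $\pi'$. Say they have profile $\boldsymbol\ell$ and cover $v=\rho n'$ vertices. The remaining set $U$ has size $(1-\rho)n'\ge\delta n'/2$. Partition it uniformly with profile $\mathbf k-\boldsymbol\ell$.

For disjoint subsets $D_1,\dots,D_b$ of $U$, the probability that each lies within a class is at most $\prod_i k(ea/|U|)^{|D_i|}$. Here we used $(M)_j\ge(M/e)^j$. Apply this to the family of intersections of size at least two between the new classes and those of $\pi$. Summing over such families, the partitions of $U$ into unanchored classes contribute at most
$$\bar X_{\mathbf k-\boldsymbol\ell}\exp\Big(k^2\sum_{2\le i\le0.9a}a^i(ea/|U|)^ie^{(s+a^{-2})\binom i2}\Big)=\bar X_{\mathbf k-\boldsymbol\ell}\,e^{O(a^2)},$$
again by (13).

We claim that, for a constant $c_1\in(0,1)$,
$$\bar X_{\mathbf k-\boldsymbol\ell}/\bar X_{\mathbf k}\le n^{-c_1(\ell_a+\ell_{a-1})}.\tag{15}$$
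Put $\psi(\rho)=-(1-\rho)\ln(1-\rho)$. Formula (6) and an integral bound for $\ln(n'^{\,v}/(n')_v)$ give
$$\ln(\bar X_{\mathbf k-\boldsymbol\ell}/\bar X_{\mathbf k})\le v-n'\psi(\rho)-\sum_u\ell_u\ln(\hat\mu_u/k).\tag{16}$$
In Case B this is at most $-v/2$, by (12).

In Case A we have $a=\gamma+O(1)$. By (2) and monotonicity in $s$, the right side of (16) is at most
$$-n'\psi(\rho)+\frac\beta2\sum_uu\ell_u(u-\gamma)+o(v).$$
We have $u-\gamma\le\mathbf 1_{u=\bar a}-x+2\eta$. By admissibility, classes of size $\bar a$ cover at most $xn'$ vertices. Hence
$$\sum_uu\ell_u(u-\gamma)\le n'\big(\min(\rho,x)-\rho x\big)+2\eta v\le\frac{n'\psi(\rho)}{\phi(x)}+2\eta v.$$
The second inequality holds because $\psi$ is concave and there is equality at $\rho=0,x,1$. By (3) and $\psi(\rho)\ge\rho(1-\rho)$, the right side of (16) is at most $-(\theta\delta/2-\beta\eta-o(1))v$. This proves (15).

Summing over $\boldsymbol\ell$, the total weight with the extra factor is at most
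$$\bar X_{\mathbf k}\,e^{O(a^2)}\Big(\sum_{\ell\ge0}\frac{O(n^{1-c_1})^\ell}{\ell!}\Big)^2=\bar X_{\mathbf k}\,e^{O(n^{1-c_1})}.$$
Take $c<c_1$ and divide by $\exp(n^{1-c}/a^2)$. ∎

Let $Y_{\mathbf k}$ be the number of ordered pairs of colourings with $R\ge n^{1-c}$, divided by $X_{\mathbf k}$. Set $Y_{\mathbf k}=0$ if $X_{\mathbf k}=0$.

**Lemma 6.** *Under the assumptions of Lemma 5, $\;\mathbb EY_{\mathbf k}\le n^C+\bar X_{\mathbf k}(s)e^{-n^{1-2c}}$.*

*Proof.* Let $\mathcal P_\pi$ be the event that $\pi$ is proper, and let $V_\pi$ count the proper $\pi'$ with $R\ge n^{1-c}$. Conditional on $\mathcal P_\pi$, the other edges are independent, $V_\pi$ is decreasing, and $1/X_{\mathbf k}$ is increasing. By Harris's inequality,
$$\mathbb EY_{\mathbf k}\le\sum_\pi\mathbb P(\mathcal P_\pi)\,\mathbb E[V_\pi\mid\mathcal P_\pi]\,\mathbb E[1/X_{\mathbf k}\mid\mathcal P_\pi].$$
The middle factor is the left side of (11). The sum without that factor equals $\mathbb P(X_{\mathbf k}>0)\le1$. ∎

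## 4. No colour class is overused

For a graph with $X_{\mathbf k}>0$, let $\nu_e$ be the proportion of its colourings in which the pair $e$ lies within a class. Then
$$\sum_e\nu_e=f,\qquad \sum_e\nu_e^2\le n^{1-c}+fY_{\mathbf k}/X_{\mathbf k},\tag{17}$$
because the second sum is the mean of $R$ over pairs of colourings. Define the cutoff $\Xi_{\mathbf k}(s)=K+e^{-T}\bar X_{\mathbf k}(s)$.

**Proposition 7.** *Fix $0\le s\le\beta_1$. With probability at least $1-e^{-L^4}$, the following holds for all admissible $\mathbf k$ and $\mathbf j=\mathbf k-u$, and all $A\subset W\subset[n]$ with $|W|=|\mathbf k|$ and $|A|=u$:*
$$X_{\mathbf j}(G_s[W\setminus A])\le\frac{\bar X_{\mathbf j}}{\bar X_{\mathbf k}}\max\big\{(1+3\varepsilon)X_{\mathbf k}(G_s[W]),\ \Xi_{\mathbf k}\big\}.$$

*Proof.* Abbreviate $G_s[W]$ to $W$. Put $t=\bar X_{\mathbf j}/\bar X_{\mathbf k}$. By (6),
$$n^{-u}\le k_u/\mu_u\le t\le(1+O(L^3/n))\,k_u/\mu_u.$$
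There are $e^{O(L^3)}$ choices of $\mathbf k,u,W,A$ and a further $u$-set $A'\subset W\setminus A$. We first show that, with the required probability, three properties hold for all these choices.

**(P1)** $Y_{\mathbf j}(W\setminus A)\le n^{-2}t\,\Xi_{\mathbf k}$.

We have $t\,\Xi_{\mathbf k}\ge n^{-u}K+e^{-T}\bar X_{\mathbf j}$. By Lemma 6 and Markov's inequality, each choice fails with probability at most $e^{-2L^4}$.

**(P2)** Every set of at least $n-5n^{1-c/2}$ vertices contains at least $(1-\varepsilon)\mu_u$ independent $u$-sets.

The expected number in such a set is at least $(1-\varepsilon/2)\mu_u$. By (9) and Janson's inequality, each set fails with probability at most $\exp(-\varepsilon^2n^{1+c_0}/8)$. This allows a union bound over $2^n$ sets.

**(P3)** If $X_{\mathbf j}(W\setminus A)>0$, and the proportions $\nu_e$ for $W\setminus A$ satisfy
$$\sum_{e\cap A'\ne\emptyset}\nu_e^2\le un^{-c/2},\tag{18}$$
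then $X_{\mathbf j}(W\setminus A')\ge(1-\varepsilon)X_{\mathbf j}(W\setminus A)$.

To prove this, condition on the graph on $W\setminus(A\cup A')$. Let $H$ record the edges of $W\setminus A$ meeting $A'$, and let $H'$ record the edges of $W\setminus A'$ meeting $A$. After identifying $A$ with $A'$, these are independent and identically distributed. The two counts are $g(H)$ and $g(H')$ for one function $g$.

A colouring that is proper for $H$ remains proper for $H'$ unless one of its classes contains a pair on which they differ. Thus
$$g(H')\ge g(H)\Big(1-\sum_{e:\,H_e\ne H'_e}\nu_e(H)\Big).$$
For $z\ge1$, let $\mathcal A_z$ be the set of configurations satisfying $g\ge z$ and (18). Let $\mathcal B_z=\{g\le(1-\varepsilon/2)z\}$. For $H\in\mathcal A_z$ and $H'\in\mathcal B_z$, the last sum is at least $\varepsilon/2$. Talagrand's inequality gives
$$\mathbb P(\mathcal A_z)\mathbb P(\mathcal B_z)\le\exp\Big(-\frac{\varepsilon^2n^{c/2}}{16u}\Big)=\exp\Big(-\frac{n^{c/10}}{16u}\Big).$$
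If (P3) fails, then $(H,H')\in\mathcal A_z\times\mathcal B_z$ for some $z=(1-\varepsilon/2)^{-i}$ with $0\le i\le n^3$. A union bound finishes the proof of (P3).

Now assume the three properties, and suppose $X_{\mathbf j}(W\setminus A)>t\,\Xi_{\mathbf k}$. By (P1) and (17), the proportions for $W\setminus A$ satisfy $\sum_e\nu_e^2\le2n^{1-c}$. So at most $4n^{1-c/2}$ vertices $v$ have $\sum_{e\ni v}\nu_e^2>n^{-c/2}$.

By (P2), at least $(1-\varepsilon)\mu_u$ independent $u$-sets in $W\setminus A$ avoid these vertices. Each satisfies (18). By (P3),
$$k_uX_{\mathbf k}(W)=\sum_{\substack{A'\subset W\text{ independent}\\|A'|=u}}X_{\mathbf j}(W\setminus A')\ge(1-\varepsilon)^2\mu_uX_{\mathbf j}(W\setminus A).\qquad∎$$

For the equitable profile of an admissible $k$, put $a=a(k)$ and
$$t_u=k_u/\mu_u,\qquad z_e=t_aI_a(e)+t_{a-1}I_{a-1}(e).$$
Let $\nu_e^u$ be the proportion of colourings in which $e$ lies in a class of size $u$. On the event of Proposition 7,
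$$X_k\ge\Xi_k\quad\Longrightarrow\quad \nu_e^u\le(1+3\varepsilon)t_uI_u(e)\ \text{ for all }e,u.\tag{19}$$

## 5. Following the number of colourings

Let $D_k(s)=\ln(\bar X_k(s)/X_k(G_s))$, so that $D_k(0)=0$. Let $\tau_k$ be the first time at which some $\nu_e$ exceeds $\xi$. We have $X_k>0$ up to and including time $\tau_k$.

Between arrivals, $D_k$ decreases at rate $f=\sum_e\nu_e$. When $e$ arrives, it increases by $J_e=-\ln(1-\nu_e)$. Hence
$$D_k(s\wedge\tau_k)=M_k(s)+\int_0^{s\wedge\tau_k}\sum_e(J_e-\nu_e)\,ds',\tag{20}$$
where $M_k$ is a martingale with predictable quadratic variation $\int_0^{s\wedge\tau_k}\sum_eJ_e^2\,ds'$.

**Proposition 8.** *Whp the following holds for all admissible $k$ and all $s\le\beta_1$. If $X_k(G_s)\ge3K$ or $\bar X_k(s)\ge e^T$, then*
$$s<\tau_k,\qquad X_k(G_s)\ge e^{-T/2}\bar X_k(s),\qquad \nu_e\le(1+4\varepsilon)z_e\ \text{ for all }e.$$

*Proof.* Before $\tau_k$ we have $\sum_e\nu_e^2\le\xi f$. So the integral in (20) and $\mathbb EM_k(\beta_1)^2$ are both $O(\xi nL)$. Since $\xi nL/T^2=o(1/n)$, Doob's inequality and a union bound show that whp
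$$|D_k(s\wedge\tau_k)|\le T/2\quad\text{for all admissible }k\text{ and all }s\le\beta_1.\tag{21}$$

Apply Lemma 4(ii) for all $u$ at times spaced $L^{-2}$ apart. Between consecutive times, $\mu_u$ changes by a bounded factor and $I_u(e)$ decreases. Thus whp $z_e=O(\xi/L)$ for all $k,s,e$.

Next apply Proposition 7 on a grid in $[0,\beta_1]$ of spacing $\Theta(n^{-5})$. Whp each grid interval contains at most one arrival, so every $G_s$ equals the graph at an adjacent grid time. Moving to that time changes $\bar X_k$ and $\mu_u$ by a factor $1+O(n^{-3})$. By (19), whp for all $k$ and $s$,
$$X_k(G_s)\ge2\,\Xi_k(s)\quad\Longrightarrow\quad\nu_e\le(1+4\varepsilon)z_e\le\xi\ \text{ for all }e.\tag{22}$$

If $\tau_k\le\beta_1$, it follows that $X_k(G_{\tau_k})<2\,\Xi_k(\tau_k)$. With (21), this gives $X_k(G_{\tau_k})<3K$ and $\bar X_k(\tau_k)<e^T$. Both quantities decrease in time, so either hypothesis forces $s<\tau_k$. Now (21) gives the second conclusion and $X_k(G_s)\ge2\,\Xi_k(s)$. Then (22) gives the third. ∎

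**Lemma 9.** *Fix $s$ near $\beta$. Whp, for all $k,k+1\in\mathcal W$ with $\max\{X_k(G_s),X_{k+1}(G_s)\}\ge K^3$,*
$$\frac{X_{k+1}(G_s)}{\bar X_{k+1}(s)}=(1+O(\varepsilon L))\frac{X_k(G_s)}{\bar X_k(s)}.$$

*Proof.* As in Lemma 3, join the two profiles by a chain of $O(L)$ admissible profiles, adding or deleting one class at each step. For $\mathbf j$ in the chain, put
$$Q_{\mathbf j}=\max_{|W|=|\mathbf j|}X_{\mathbf j}(G_s[W])/\bar X_{\mathbf j},\qquad \vartheta=K^2/\bar X_k+e^{-T}.$$
Since $\bar X_{\mathbf j}=e^{O(L^3)}\bar X_k$, we have $\vartheta\ge\Xi_{\mathbf j}/\bar X_{\mathbf j}$. Proposition 7 therefore gives $Q_{\mathbf j-u}\le\max\{(1+3\varepsilon)Q_{\mathbf j},\vartheta\}$.

By (9), whp $I_u\le(1+\varepsilon)\mu_u$ for all relevant $u$. Counting colourings with one marked class of size $u$ then gives $Q_{\mathbf j}\le(1+2\varepsilon)Q_{\mathbf j-u}$.

Thus $\max\{Q_{\mathbf j},\vartheta\}$ changes by a factor $1+O(\varepsilon)$ at each step. By the hypothesis and Proposition 8, $Q_{\mathbf j}\ge2\vartheta$ at one end of the chain. The lemma follows. ∎

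**Lemma 10.** *Let $k=k(n)\in\mathcal W$, let $s$ be near $\beta$, and suppose that $X_k(G_s)\ge3K$ whp. Then*
$$D_k(s)=\frac{(e^\beta-1)f^2}{2N}+O_P(L+\sigma_k^2).$$

*Proof.* Whp Proposition 8 applies at every time $s'\le s$. Also, whp $G_{s'}$ has $(1+O(n^{-1/2}))e^{-s'}N$ non-edges at all these times.

At time $s'$, write $z_e=\bar z_e+\zeta_e$, where $\bar z_e=\mathbf 1_{e\notin G_{s'}}e^{s'}f/N$ is the conditional mean of $z_e$ given the status of $e$. Conditional on that status, two sets meeting exactly in $e$ have independent indicators. Lemma 4(i) and (4) therefore give, for the Euclidean norm,
$$\mathbb E\|\zeta\|^2\le2a^2\sum_{u=a-1}^ak_u^2\big(\mu_u^{-1}+n^{-2-c_0}\big)=O(L^2)\Big(\sigma_k^2e^{-\binom a2(\beta-s')}+n^{-c_0}\Big).\tag{23}$$

By Cauchy–Schwarz, $\|\nu\|^2$ is at least $f^2$ divided by the number of non-edges. Proposition 8 gives $\|\nu\|\le(1+4\varepsilon)(\|\bar z\|+\|\zeta\|)$. Since $f^2/N=O(L^2)$,
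$$\|\nu\|^2=e^{s'}f^2/N+o(1)+O(L\|\zeta\|+\|\zeta\|^2).$$
By (23), the integral of $L\|\zeta\|+\|\zeta\|^2$ over $[0,s]$ has expectation $O(1+\sigma_k^2)$.

Now use $J_e-\nu_e=(1+O(\xi))\nu_e^2/2$ in (20). The integral there equals $(e^\beta-1)f^2/(2N)+O_P(1+\sigma_k^2)$. The martingale has predictable quadratic variation $O_P(L^2+\sigma_k^2)$, so it is $O_P(L+\sigma_k)$. ∎

## 6. From counting to existence

Put $s_0=\beta-L^6/n$ and $s_\pm=\beta\pm\sqrt\omega/n$. In both models, whp $G_{s_-}\subset G\subset G_{s_+}$. For $k\in\mathcal W$, define
$$\Lambda_k=\ln X_k(G_{s_0})-(\beta-s_0)f_k\in[-\infty,\infty).$$
Since $(\beta-s_0)f_k=\Theta(L^7)$, the inequality $\Lambda_k\ge-L^6$ implies $X_k(G_{s_0})\ge K^3$. By Lemmas 3 and 9, whp
$$\max\{\Lambda_k,\Lambda_{k+1}\}\ge-L^6\quad\Longrightarrow\quad\Lambda_{k+1}-\Lambda_k=\lambda_k+O(\varepsilon L)\tag{24}$$
for all $k,k+1\in\mathcal W$.

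By (7), whp $X_k(G_{s_0})=0$ whenever $n/k\ge\gamma+\eta/2$. By the estimate following (7) and Proposition 8, whp $X_k(G_{s_+})\ge e^{\Omega(n)}$ for all admissible $k$ with $n/k\le\gamma-\eta/2$. Define
$$k^\dagger=\min\{k\in\mathcal W:\Lambda_k\ge0\},$$
taking $k^\dagger=\max\mathcal W$ if the set is empty. Whp $|n/k^\dagger-\gamma|\le\eta/2+o(1)$ and $0\le\Lambda_{k^\dagger}=O(L^2)$.

**Proposition 11.** *Whp $\chi_=^*(G)=\chi_=(G)=:\chi$, and*
$$|\chi-k^\dagger|\le1,\qquad \Lambda_\chi>-\omega L,\qquad \Lambda_{\chi-1}<\omega L.\tag{25}$$

*Proof.* Consider first $k\le n$ with $n/k<L/(2\beta)$. Split the vertices into rows of size $k$, the last possibly shorter. Build the classes by matching each new row to the existing classes.

In $G_{s_+}$, a new vertex can join a given class with probability at least $n^{-1/2}/2$, independently over all vertex–class pairs. The usual union bound for Hall's condition shows that a row fails with probability at most $e^{-n^{1/3}}$. So whp $G$ is equitably $k$-colourable for all these $k$. Together with the observations above, this settles every $k\notin\mathcal W$.

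For $k\in\mathcal W$,
$$\mathbb E[X_k(G_{s_\pm})\mid G_{s_0}]=\exp\big(\Lambda_k+O(\sqrt\omega L)\big).$$
By Markov's inequality, whp $X_k(G)=0$ for all $k$ with $\Lambda_k\le-\omega L$.

Now consider the $k$ with $\omega L\le\Lambda_k\le L^6$. By (24), there are at most $L^6$ of them. Proposition 8 gives $\bar X_k(s_0)\le e^T$ for each. By Lemma 6 and a union bound over $\mathcal W$, whp they all satisfy $Y_k(G_{s_0})\le n^{C+3}$.

Condition on such a graph $G_{s_0}$. Write $X'=X_k(G_{s_+})$, and let $h\ge n^{\omega/2}$ be its conditional mean. Splitting pairs of colourings according to whether $R<n^{1-c}$ gives
$$\mathbb E[X'^2\mid G_{s_0}]\le h^2e^{(s_+-s_0)n^{1-c}}+hY_k(G_{s_0})=h^2\big(1+O(L^6n^{-c})\big).$$
By Chebyshev's inequality, whp $X'\ge h/2$ for all these $k$. The largest of them has $\Lambda_k\ge L^6-O(L^2)$, so $X'\ge K^3$. Lemmas 3 and 9 at time $s_+$ now give colourings for all larger $k\in\mathcal W$.

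Finally, (24) and $\omega=o(\ln L)$ show that $\Lambda_k>-\omega L$ implies $\Lambda_{k'}\ge\omega L$ for all $k'>k$ in $\mathcal W$. All the assertions follow. ∎

This proves Theorem 1(a).

## 7. Fluctuations

**Proposition 12.** *There are a deterministic integer $\hat k=k_*+O((1+\sigma_*)L^6+\sigma_*^2)$ and a deterministic real $B_n=O(L+\sigma_*^2)$ with the following property. Put $a=a(\hat k)$ and*
$$S=r(\hat k)\Big(\frac{I_a(G_{s_0})}{\mu_a(s_0)}-1\Big).$$
*Then $S=O_P(L+\sigma_*)$ and, simultaneously for $|k-k^\dagger|\le2$,*
$$\Lambda_k=\ln E_k-B_n+S+O_P(L)+o_P(\sigma_*).\tag{26}$$

*Proof.* Let $k^\circ$ be a median of $k^\dagger$. Put
$$w=\lceil(1+\sigma_{k^\circ})L^5\rceil,\qquad \hat k=k^\circ+w,\qquad \sigma=\sigma_{\hat k}.$$
By (5), $\hat k\in\mathcal W$, $w\sim(1+\sigma)L^5$ and $w=o(T)$. We work with $H=G_{s_0}$, and write $X=X_{\hat k}$, $\Xi=\Xi_{\hat k}$ and $t=t_a$. Then $S=t(I_a-\mu_a)$. By (9) and Janson's inequality,
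$$\mathbb ES^2=O(L^2+\sigma^2),\qquad \mathbb P(S<-w)\le e^{-\Omega(L^8)}.\tag{27}$$

**Truncation.** Let $F=\ln X-S$, and let $\varphi$ be its lower $2/3$-quantile. With probability at least $1/6$, both $F\le\varphi$ and $k^\dagger\le k^\circ$. On this event, apart from probability $o(1)$, we have $|S|\le w$ and
$$\ln X\ge\max\{wL,\ \ln\bar X_{\hat k}-T/2\},$$
by (24) and Proposition 8. It follows that
$$\varphi-2w\ge\ln\Xi.\tag{28}$$
Let $\tilde F$ be $F$ truncated to $[\varphi-w,\varphi+w]$. We claim that
$$\operatorname{Var}\tilde F=O(L^2)+o(\sigma^2).\tag{29}$$

**Exceptional terms.** Call a non-edge $e$ of $H$ *exceptional* if $z_e>\xi$, or $S(H+e)<-w$, or $H$ fails the conclusion of Proposition 7. Adding a fixed edge changes the probability of a graph by a bounded factor. So Lemma 4(ii), (27) and Proposition 7 show that the expected number of exceptional non-edges is $O(n^{-c_0/3})$. Their contribution to the Efron–Stein sum is $O(w^2n^{-c_0/3})=o(1+\sigma^2)$.

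**The other terms.** Suppose $e$ is not exceptional and $\tilde F(H)\ne\tilde F(H+e)$. Then $F>\varphi-w$ at one of these two graphs. Both $X$ and $S$ are decreasing, so $\ln X(H)\ge\varphi-2w$. By (28), we may apply (19) to $H$. In particular,
$$b_e:=(1+3\varepsilon)tI_a(e)-\nu_e^a\in[0,\,2tI_a(e)]$$
for every pair $e$. For our non-exceptional pair, $z_e\le\xi\le\varepsilon$, so
$$F(H)-F(H+e)=-\ln(1-\nu_e)-tI_a(e)=-b_e+O\big(\varepsilon tI_a(e)+t_{a-1}I_{a-1}(e)\big).$$
By (10),
$$\sum_e\mathbb E(t_uI_u(e))^2=O(L^2)(1+k_u^2/\mu_u).$$
With (4), this shows that the error terms contribute $O(L^2+\varepsilon^2L^2\sigma^2)$ to the Efron–Stein sum.

For the main term, distinguishing $I_a(e)\le1$ from $I_a(e)\ge2$ gives
$$b_e^2\le2tb_e+8t^2I_a(e)(I_a(e)-1).$$
The last term has expected sum $O(L^2)$, by (10). Since $\sum_e\nu_e^a=\binom a2k_a$,
$$2t\sum_eb_e=2t\binom a2\big((1+3\varepsilon)tI_a-k_a\big)\le a^2tk_a\big(3\varepsilon+2|I_a/\mu_a-1|\big).$$
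Here $tk_a\sim\sigma^2$. By (9), the right side has expectation $O(\varepsilon L^2\sigma^2)$. The Efron–Stein inequality now proves (29).

**Conclusion.** Both $\mathbb P(\tilde F\le\varphi)$ and $\mathbb P(\tilde F\ge\varphi)$ are at least $1/3$. So (29) gives $\tilde F=\varphi+O_P(L)+o_P(\sigma)$. This error is $o_P(w)$, so $F=\tilde F$ whp. Consequently, for a deterministic $B_n$,
$$\Lambda_{\hat k}=\ln E_{\hat k}-B_n+S+O_P(L)+o_P(\sigma).\tag{30}$$

In particular, $\Lambda_{\hat k}$ is within $o_P(w)$ of a deterministic value. By (24) and the choice of $k^\circ$, it is at least $wL$ with probability at least $1/2-o(1)$. It is also at most $O(wL^2)$ with probability at least $1/2-o(1)$. Hence whp $wL/2\le\Lambda_{\hat k}\le O(wL^2)$, and so $0\le\hat k-k^\dagger=O(wL)$.

Lemma 10 now applies to $\hat k$. Together with (8), it gives $\Lambda_{\hat k}=\ln E_{\hat k}+O_P(L+\sigma^2)$. Therefore $B_n=O(L+\sigma^2)$.

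Summing (24) from $k$ to $\hat k$ introduces an error $O(\varepsilon wL^2)=o(1+\sigma)$. So (30) gives (26) with $\sigma$ in place of $\sigma_*$.

It follows that $\ln E_{k^\dagger}=O_P(L^2+\sigma^2)$. By Lemma 3, $|\hat k-k_*|=O(wL+\sigma^2)$. Finally, (5) gives $\sigma-\sigma_*=o(1+\sigma)$, so we may replace $\sigma$ by $\sigma_*$ throughout. ∎

## 8. Completion of the proofs

### Proof of Theorem 1(b) and (c)

By passing to subsequences, it suffices to treat two cases.

**Case 1: $\sigma_*=O(L)$.** If $\sigma_*\ge1$ then $r_*\ge\sqrt n$ by (4), so $d_n\to0$ in this case. Equation (26) becomes $\Lambda_k=\ln E_k-B_n+O_P(L)$. By (25), whp
$$\min\{k\in\mathcal W:\ln E_k\ge B_n-2\omega L\}\le\chi\le\min\{k\in\mathcal W:\ln E_k\ge B_n+2\omega L\}.$$
These bounds differ by at most one, by Lemma 3. If $\sigma_*^2=O(L)$, then $B_n$ can be absorbed into the error $O_P(L)$, and the bounds become $k_-$ and $k_+$.

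**Case 2: $\sigma_*/L\to\infty$.** By (4), $r_*\ge n^{1/2+c_0}$, and both $\sigma_*$ and $\sigma_*^2$ are at most $r_*n^{-c_0}$. Also $\Delta$ is bounded away from 1. This follows from (1) when $\beta<2$, and from (H) otherwise.

For $|k-k_*|\le r_*/L^2$, we therefore have $a(k)=a_*$ and $r(k)\sim r_*$. By Lemma 3,
$$\lambda_k\sim a_*\ln r_*=\Theta(L^2).\tag{31}$$
This range contains $\hat k$, and whp it contains $\chi$ and $\chi-1$.

Put $Z(s)=\sqrt{\mu_*}\,\big(I_{a_*}(G_s)/\mu_{a_*}(s)-1\big)$. Then $S=(1+o(1))\sigma_*Z(s_0)$. We have $\mu_*\to\infty$ and $\mu_*=r_*^2/\sigma_*^2=o(n^2/L^4)$. By (9) and the Stein–Chen bound, $I_{a_*}(G_{s_0})$ is within $o(1)$ of a Poisson variable in total variation. Hence $Z(s_0)\to\mathcal N(0,1)$.

Interpolate $k\mapsto\ln E_k$ linearly on $\mathcal W$, and let $\kappa_n$ be the point where it equals $B_n$. By (31), $\kappa_n=k_*+O(\sigma_*^2/L^2)$. Equations (25), (26) and (31) give
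$$\chi-1-o_P(1+d_n)\le\kappa_n-d_nZ(s_0)\le\chi+o_P(1+d_n).\tag{32}$$
If $d_n\to0$, then whp $\chi\in[\kappa_n-1/3,\kappa_n+4/3]$. This interval contains at most two integers, which completes (b).

Suppose $\liminf d_n>0$. Then $\sigma_*=\Omega(L^2)$, so $\sqrt{\mu_*}=O(n/L^3)$. The process $Z(s)$ is a martingale with $\mathbb EZ(s)^2=\mu_*(\sum_{i\ge0}g_i(s)-1)$. Between $s_0$ and $s_\pm$, the terms $g_0,g_1$ are constant, and the others change by a factor $1+O(L^8/n)$. Since $\mu_*\sum_{i\ge2}g_i=O(1)$, we get $Z(s_\pm)=Z(s_0)+o_P(1)$.

Whp $Z_n$ lies between the two quantities
$$\frac{I_{a_*}(G_{s_\pm})-\mu_*}{\sqrt{\mu_*}}=(1+o(1))Z(s_\pm)+O\big(\sqrt{\omega\mu_*}\,L^2/n\big).$$
The last term is $o(1)$, so $Z_n=Z(s_0)+o_P(1)$. Now (32) proves (c). ∎

### Proof of Corollary 2

**(ii)** By (1), $\Delta\to x$ and $d_n=n^{1-1/\beta-x/2+o(1)}\to\infty$. Apply Theorem 1(c).

**(i)** If $\beta\le1$, then (1) gives $\sigma_*=O(1)$, and Theorem 1(b) applies for all $n$. If $1<\beta<2$, choose $x\in(0,2-2/\beta)$. If $\beta\ge2$, choose $x\in(x_0,1)$. Since $\gamma\to\infty$ with increments tending to zero, there is a sequence along which $\{\gamma\}\to x$. Along it, (ii) rules out concentration on any bounded number of values.

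**(iii)** Fix a small $\alpha>0$, and consider the $n\in[M,2M]$ satisfying
$$\max(0,2-2/\beta)+\alpha\le\{\gamma\}\le1-\alpha.$$
For these, $\sigma_*\to0$ by (1). Theorem 1 gives the conclusion unless $k_-\ne k_+$, in which case $|\ln E_{k_-}|\le2\omega L$.

Fix a value $k$ of $k_-$. The corresponding $n$ satisfy $n/k=(2/\beta)\ln k+o(1)$. They therefore lie in a single interval on which $n/k$ stays at distance at least $\alpha/2$ from the integers. On this interval, (6) and (8) give
$$\frac{E_k(n+1)}{E_k(n)}\sim\frac{(n+1)\,e^{-\beta(a-1)}\,k_{a-1}}{a\,(k_a+1)}=\Theta(1/k).$$
So each of the $O(M/\ln M)$ values of $k$ accounts for $O(\omega)$ exceptional $n$. There are $o(M)$ exceptions in total.

The integers for which $\{\gamma\}$ lies in a given interval of length $\alpha$ have positive lower density and upper density $O(\alpha)$. Letting $\alpha\to0$ sufficiently slowly completes the proof. ∎

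**Remark.** Theorem 1 also recovers the main theorem of [1], now in both models and for $\chi_=^*$ as well. Let $\beta<2$. For large $j$, take the least $k$ such that $n=jk$ satisfies $|\gamma-j|\le\eta$ and $E_k\ge n^{2\omega}$.

Passing from $(n-j,k-1)$ to $(n,k)$ multiplies the expectation by $(1+o(1))\mu_j/k=n^{O(1)}$. Hence $\ln E_k=O(\omega L)$ and $\gamma=j+o(1)$. Lemma 3 gives $k_-=k_+=k$, and (1) with $\Delta=1$ gives $\sigma_*\to0$. Thus whp $\chi_==\chi_=^*=n/j$.
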